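\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Qbar}{\overline{\mathbf{Q}}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
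\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Smin}{S_{\min}}
\newcommand{\dto}{\dashrightarrow}

\begin{document}

\title{Arithmetic degrees of automorphisms fibred in surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an automorphism of a projective variety of any dimension over $\Qbar$.
We prove the Kawaguchi--Silverman conjecture for $f$ whenever the first dynamical degree drops along an invariant fibration of relative dimension at most two.
The main step is a rigidity theorem for complete families of rational surfaces carrying an automorphism of positive entropy.
As applications, we obtain the conjecture for all imprimitive automorphisms of threefolds, for automorphisms of fourfolds fibred over a surface, and for automorphisms of smooth $n$-folds of irregularity at least $n-2$.
\end{abstract}

\maketitle

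\section{Introduction}

An automorphism $f$ of a projective variety $X$ over $\Qbar$ has a geometric and an arithmetic rate of growth.
The \emph{first dynamical degree} $\lambda_1(f)$ is the spectral radius of $f^*$ on numerical divisor classes, and $f$ has \emph{positive entropy} if $\lambda_1(f)>1$.
The \emph{arithmetic degree} $\alpha_f(x)$ is the exponential growth rate of an ample height along the orbit of a point $x$.
Kawaguchi and Silverman \cite{KS16} conjectured that the two rates agree when that orbit is Zariski dense.

The usual approach looks for a big sum of nef eigendivisors and applies Northcott's theorem to its canonical height.
This works for surfaces \cite{Kaw08,KS14} and for hyperk\"ahler varieties \cite{LS21}, and Hu and Zhong \cite{HZ23} made it work for abelian groups of maximal dynamical rank.
It breaks down as soon as $f$ permutes a family of surfaces over a base of zero entropy.
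The sum of the two leading eigendivisors is then big on the fibres but not on $X$, and a dense orbit visits infinitely many fibres.

In this article we settle the conjecture for such families, in every dimension.
Varieties are irreducible and defined over $\Qbar$ unless we say otherwise.

\begin{theorem}\label{thm:A}
Let $f$ be an automorphism of a projective variety $X$.
Let $\pi\colon X\dto B$ be a dominant rational map with $\dim X-\dim B\le 2$, such that $\pi\circ f=g\circ\pi$ for a birational self-map $g$ of $B$.
If $\lambda_1(f)>\lambda_1(g)$, then
\[
\alpha_f(x)=\lambda_1(f)
\]
for every $x\in X(\Qbar)$ whose forward orbit is Zariski dense.
\end{theorem}

Nothing is assumed about the geometry of $B$, and the conjecture need not be known for $g$.
The hard case is that of rational fibres.
Automorphisms of rational surfaces can have moduli \cite{BK10}, and in general no period map controls them.
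We prove a rigidity theorem over a \emph{complete} base, in which $g$ is allowed to be the identity.

\begin{theorem}\label{thm:B}
Let $\pi\colon X\to B$ be a surjective morphism of smooth projective varieties whose geometric generic fibre $S$ is a rational surface.
Let $f$ and $g$ be automorphisms with $\pi\circ f=g\circ \pi$ and $\lambda_1(f)>\lambda_1(g)=1$.
Suppose that $K_S$ is not numerically a combination of $f$-periodic curves.
Then, after a generically finite equivariant base change, there is an equivariant dominant rational map from $X$ to a projective surface with an automorphism, which is generically finite on the general fibre of $\pi$.
\end{theorem}

Here is an outline of the argument.

\begin{remark}
Suppose that $B$ is a curve, and let $D_\pm$ be the leading nef eigenclasses of $f^{\pm1}$.
No class orthogonal to $D_+\cdot D_-$ is big.
On the other hand, a class on a threefold is big if it is nef on an ample surface and has positive cube; the vanishing behind this is a case of a theorem of K\"uronya \cite{Kur13}.
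Applying this to a class and to its negative, after a correction in the manner of Mumford \cite{Mum61}, we find that the cubic form vanishes on a large subspace (Theorem~\ref{thm:cubic}).
The Hodge index theorem then shows that certain negative curves of the fibres sweep out surfaces orthogonal to $D_+\cdot D_-$.
For the exceptional divisor of an extremal contraction of a smooth threefold, a conclusion of this kind is due to Lesieutre \cite{Les18}.
Such surfaces generate an invariant subfield, as in the dynamical Iitaka fibration of Meng and Zhang \cite{MZ23}.

The fibres excluded from Theorem~\ref{thm:B} carry a meromorphic pluricanonical form.
For them we use the period point of an anticanonical surface, as studied by Looijenga \cite{Loo81} and McMullen \cite{McM07}, together with weak positivity.
\end{remark}

Recall that $f$ is \emph{imprimitive} if an iterate of $f$ preserves a rational fibration over a base of dimension strictly between $0$ and $\dim X$.
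The first application concerns dimension three.

\begin{corollary}\label{cor:threefolds}
The Kawaguchi--Silverman conjecture holds for every imprimitive automorphism of a projective threefold.
\end{corollary}

\begin{remark}
Meng and Zhang \cite{MZ23} proved the conjecture for non-invertible surjective endomorphisms of smooth projective threefolds.
For threefold automorphisms, Lesieutre and Satriano \cite{LS21} treated Mori fibre spaces, and Chen, Lin and Oguiso \cite{CLO22} treated smooth irregular threefolds.
Li \cite{Li22} reduced the case of negative Kodaira dimension to rationally connected threefolds.
The new case in Corollary~\ref{cor:threefolds} is that of a rationally connected threefold with an invariant pencil of surfaces.
Among surjective endomorphisms of smooth threefolds, the corollary and \cite{MZ23} cover everything except primitive automorphisms.
We refer to \cite{Mat23} for a survey.
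\end{remark}

The second application is to higher dimensions.
Its third case was known for irregularity at least $\dim X-1$ by \cite{Li22}.

\begin{corollary}\label{cor:towers}
The Kawaguchi--Silverman conjecture holds for an automorphism $f$ of a projective variety $X$ in each of the following cases.
\begin{enumerate}
\item There is a tower $X=X_0\dto X_1\dto\cdots\dto X_s$ of equivariant dominant rational maps of relative dimension at most two, where $X_s$ is a point or an abelian variety.
\item $\dim X=4$ and $f$ preserves a rational fibration over a surface.
\item $X$ is smooth and $q(X)\ge\dim X-2$.
\end{enumerate}
\end{corollary}

Section~\ref{sec:prelim} collects background and puts the fibration into a standard form.
Section~\ref{sec:construction} constructs invariant subfields from negative curves in the fibres.
Section~\ref{sec:CY} treats the remaining fibres and proves the results stated above.

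\begin{remark}[What is not proved]
These results fall short of the conjecture for all automorphisms.
They say nothing about primitive automorphisms or about fibres of dimension at least three.
We also use in an essential way that $f$ is biregular on a projective model.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

We write $\N^1(X)$ for the real vector space of Cartier divisor classes modulo numerical equivalence $\equiv$.
A \emph{system} $(X,f)$ is a projective variety with an automorphism.
We always use functorial resolutions and log resolutions \cite[Chapter~3]{Kol07}, so automorphisms lift to them.
An automorphism also lifts to the normalization in any finite extension of the function field to which it extends.

\subsection{Dynamical degrees and arithmetic degrees}

For a system $(X,f)$, a point $x\in X(\Qbar)$ and an ample height $h_H$, set
\[
\alpha_f(x)\coloneqq\lim_{m\to\infty}\max\{1,h_H(f^m(x))\}^{1/m}.
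\]
The limit exists, is independent of $H$, and lies between $1$ and $\lambda_1(f)$ \cite{KS16a,KS16}.

\begin{conjecture}[{KSC, \cite[Conjecture~6]{KS16}}]
If the forward orbit of $x$ is Zariski dense, then $\alpha_f(x)=\lambda_1(f)$.
\end{conjecture}

KSC for $f$ is equivalent to KSC for any positive iterate.
We use the following known facts.

\begin{proposition}\label{prop:known}
Let $\varphi\colon(X,f)\dto(Y,f_Y)$ be an equivariant dominant rational map of systems.
\begin{enumerate}
\item $\lambda_1(f)$ is the maximum of $\lambda_1(f_Y)$ and the relative first dynamical degree \cite{DN11}.
If $(Z,f_Z)$ is another such quotient and $X\dto Y\times Z$ is generically finite onto its image, then $\lambda_1(f)=\max\{\lambda_1(f_Y),\lambda_1(f_Z)\}$ \cite[\S2]{MZ23}.
\item If $\lambda_1(f)=\lambda_1(f_Y)$, then KSC for $f_Y$ implies KSC for $f$.
If $\varphi$ is generically finite, the two are equivalent \cite[\S2]{MZ23}.
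\item KSC holds for automorphisms in dimension at most two \cite{Kaw08,KS14}, and for automorphisms of abelian varieties, not necessarily fixing the origin \cite{Sil17}.
\end{enumerate}
\end{proposition}

The next lemma is standard.

\begin{lemma}\label{lem:regular}
Let $(X,f)$ be a system and $\Qbar\subseteq L\subseteq\Qbar(X)$ a field with $f^*L=L$.
Then $L$ is the function field of a smooth projective variety on which $f$ induces an automorphism.
\end{lemma}

\begin{proof}
Choose $X\dto Y$ with $\Qbar(Y)=L$.
Over a dense open subset of $Y$ the graph is flat, and its fibres are distinct closed subschemes of $X$.
So $Y$ is birational to the closure of its image in the Hilbert scheme of $X$.
The automorphism of the Hilbert scheme induced by $f$ preserves this closure, which we then resolve.
\end{proof}

\subsection{Positivity of divisors}\label{sub:positivity}

A curve class on a smooth projective variety is \emph{movable} if it is nonnegative on all effective divisors.
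A nonzero movable class is positive on big classes.
We need three classical results.
\begin{enumerate}
\item[(P1)] A class that is nonnegative on the general member of every covering family of curves is pseudoeffective \cite{BDPP13}.
\item[(P2)] If $Q$ and $F$ are nef on a projective threefold, then $3(Q^2\cdot F)Q-(Q^3)F$ is pseudoeffective. This is Siu's inequality \cite[Theorem~2.2.15]{Laz04}.
\item[(P3)] Let $T\to C$ be a fibration of a smooth projective variety over a smooth curve, with general fibre $F$.
If $M\in\N^1(T)$ is nef and $K_F+M|_F$ is big, then $K_{T/C}+M$ is pseudoeffective.
\end{enumerate}
For (P3), approximate $M$ by ample rational classes, represent them by klt boundaries $\Delta$, and use the weak positivity of the direct images of $m(K_{T/C}+\Delta)$ \cite[Theorem~4.13]{Cam04}, \cite[Theorem~1.1]{Fuj17}.

\begin{lemma}\label{lem:test}
Let $\rho\colon Z\to B$ be a surjective morphism of projective varieties, with $B$ smooth and with integral geometric generic fibre of dimension $e$.
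Let $P$ be a homogeneous polynomial of degree $e+1$ in classes of $\N^1(Z)$.
Suppose that $P\cdot Z_C\ge0$ for every smooth projective curve $C\to B$ meeting a fixed small dense open set, where $Z_C$ is the component of $Z\times_BC$ dominating $C$.
Then $\rho_*P$ is pseudoeffective.
\end{lemma}

\begin{proof}
Take a smooth birational model $B'\to B$ over which the strict transform $\rho'\colon Z'\to B'$ is flat.
For a general member $C$ of a covering family of curves on $B'$, we have $Z'\times_{B'}C=Z_C$, so $\rho'_*P\cdot C=P\cdot Z_C\ge 0$.
Apply (P1) and push forward to $B$.
\end{proof}

\subsection{Standard fibrations}

\begin{definition}
A \emph{standard fibration} is an equivariant surjective morphism $\pi\colon(X,f)\to(B,g)$ of smooth systems, with $\dim X=\dim B+2\ge3$ and $\lambda\coloneqq\lambda_1(f)>\lambda_1(g)$, having the following two properties. Here $K\coloneqq\Qbar(B)$.
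\begin{enumerate}
\item The geometric generic fibre $S$ is irreducible, and $\operatorname{Gal}(\Kbar/K)$ acts trivially on $\N^1(S)$.
\item $\pi$ is smooth over a $g$-invariant dense open set $U$, and $\Xi\coloneqq\pi^{-1}(B\setminus U)_{\mathrm{red}}$ is a divisor with simple normal crossings.
\end{enumerate}
\end{definition}

We fix an extension of $g^*$ to $\Kbar$, so that $f$ acts semilinearly on $S$.

\begin{lemma}\label{lem:standard}
In the situation of Theorem~\ref{thm:A} with $\dim B\ge1$, the map $\pi$ becomes a standard fibration after equivariant generically finite covers of $X$ and $B$.
\end{lemma}

\begin{proof}
In relative dimension at most one the relative dynamical degree is $1$, so the relative dimension is two.
Replace $K$ by its algebraic closure in $\Qbar(X)$, apply Lemma~\ref{lem:regular}, and resolve the graph of $\pi$.
The action of $f$ on $\N^1(S)$ normalizes the Galois action.
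Hence the finite extension of $K$ cut out by the Galois action is stable under $g^*$.
Make this base change, and take a log resolution of the preimage of the set of singular values.
\end{proof}

Let $\pi$ be a standard fibration.
The restriction $r\colon\N^1(X)\to\N^1(S)$ is surjective, and we write $(a\cdot b)_S$ for $r(a)\cdot r(b)$.
By Proposition~\ref{prop:known}(1), the isometry $f^*$ of $\N^1(S)$ has spectral radius $\lambda>1$.
So it has nef isotropic eigenvectors $\theta_\pm$ for the simple eigenvalues $\lambda^{\pm1}$, which we normalize by $\theta_+\cdot\theta_-=1$.
Their orthogonal complement is negative definite, and all other eigenvalues have modulus one.
In particular,
\begin{equation}\label{eq:nofixed}
\text{no nonzero nef class on $S$ is fixed by $f^*$.}
\end{equation}
Thus $S$ has Kodaira dimension at most zero, and its Albanese image is not a curve.
By the classification of surfaces, $S$ is rational or birational to a K3, Enriques or abelian surface.

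Let $P_\lambda$ be the minimal polynomial of the unit $\lambda$, and put $W\coloneqq\ker P_\lambda(f^*)\subseteq\N^1(S)$.
This rational subspace is spanned over $\bC$ by the Galois conjugates of $\theta_+$, one of which is proportional to $\theta_-$.
The space $W^\perp$ is rational and negative definite, so $f^*$ has finite order on it.

An irreducible curve $E\subset S$ is \emph{null} if $\theta_+\cdot E=0$.
By Galois conjugation this is equivalent to $W\cdot E=0$, and to $\theta_-\cdot E=0$.
By the Hodge index theorem there are finitely many null curves, and their intersection matrix is negative definite.
They are exactly the $f$-periodic curves.
For $v\in\N^1(S)$, let $v^\circ$ be its projection to the orthogonal complement of the null curves.
We say that $S$ is of \emph{Calabi--Yau type} if $K_S^\circ=0$.

A curve $E$ with $E^2<0$ is determined by its class, so it is defined over $K$.
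We write $G_E\subset X$ for its closure.

Suppose now that $S$ is rational.
The null $(-1)$-curves are disjoint.
Contracting all of them, and repeating, gives a canonical morphism $\sigma\colon S\to\Smin$ such that $K_{\Smin}$ is nonnegative on every null curve.
The classes in $W$ are pulled back from $\Smin$.
Since numerical and linear equivalence agree on $S$,
\begin{equation}\label{eq:kernel}
\ker r\text{ is spanned by }\pi^*\N^1(B)\text{ and the components of }\Xi.
\end{equation}

\begin{lemma}\label{lem:surface}
Suppose that $S$ is rational.
\begin{enumerate}
\item For some $a,b>0$, the class $K_{\Smin}+a\theta_++b\theta_-$ is big and has negative degree on a curve. This curve is not null and has negative square.
\item If $S$ is not of Calabi--Yau type, it contains a curve $E$ with $(E^\circ)^2<0$.
\item The group $\Aut^0(\Smin)$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
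We may assume that $S=\Smin$.
Let $\kappa$ be orthogonal to $\theta_\pm$, with $K_S\cdot\kappa=\kappa^2<0$.
We claim that the isotropic classes
\[
u=\kappa+a\theta_++b\theta_-,\qquad a,b>0,\quad 2ab=-\kappa^2,
\]
are not all nef.
We have $K_S\cdot u<0$.
If $u$ is nef, the cone theorem \cite[Theorem~1.24]{KM98} writes it as a pseudoeffective class plus a positive multiple of a $K_S$-negative curve $\Gamma$.
Since $u^2=0$, we get $u\cdot\Gamma=0$.
As $\Gamma$ is not null, this confines $(a,b)$ to a line depending only on the class of $\Gamma$.
Countably many lines do not cover a branch of a hyperbola, so the claim follows.

(1) Take $\kappa=K_S$, and consider the connected region $a,b>0$, $2ab>-K_S^2$.
In it, $K_S+a\theta_++b\theta_-$ is big whenever it is nef, and it is big for large $a$ and $b$.
If it were nef whenever it is big, it would be nef on a nonempty open and closed subset of the region.
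It would then be nef on the boundary, against the claim.
The remaining assertions follow because $K_S$ is nonnegative on null curves and a curve of nonnegative square is nef.

(2) Take $\kappa=K_S^\circ$.
If no such curve exists, then $E^\circ$ lies in the closed positive cone for every curve $E$.
Then $u\cdot E=u\cdot E^\circ\ge0$ for all $u$ as above, against the claim.

(3) By (1), there are infinitely many curves of negative square.
All of them would be preserved by any one-dimensional subgroup of the linear group $\Aut^0(S)$.
But all except finitely many curves preserved by such a subgroup are members of a pencil.
\end{proof}

\section{Construction of invariant subfields}\label{sec:construction}

In this section we show that negative curves in rational fibres give rise to smaller quotients of $(X,f)$ with the same first dynamical degree.

\subsection{Nef classes of numerical dimension two on threefolds}

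No dynamics is involved in this subsection.
Let $T$ be a smooth complex projective threefold, and let $D\in\N^1(T)$ be nef with $D^3=0$ and $D^2\not\equiv0$.
Then $D^2$ is a nonzero movable class.
A prime divisor is \emph{$D$-trivial} if $D$ is numerically trivial on it.

\begin{theorem}\label{thm:cubic}
There are finitely many $D$-trivial prime divisors $E_1,\dots,E_s$, and their classes are linearly independent.
Let $\cE$ be their span.
Let $V\subseteq\N^1(T)$ be a subspace such that
\[
D^2\cdot v=D\cdot v\cdot v'=0\quad\text{for all }v,v'\in V.
\]
Then for each $v\in V$ there is a class $v^\flat\in v+\cE$, numerically trivial on every $E_i$, such that
\[
v^\flat\cdot v'\cdot v''=0\quad\text{for all }v',v''\in V+\cE.
\]
\end{theorem}

We first prove two lemmas.

\begin{lemma}[{cf.~\cite{Kur13}}]\label{lem:volume}
Let $A\subset T$ be a smooth ample surface.
If $M\in\N^1(T)$ and $M|_A$ is nef, then $\vol(M)\ge M^3$.
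\end{lemma}

\begin{proof}
By continuity and homogeneity, we may assume that $M$ is a line bundle and $M|_A$ is ample.
For large $m$, Kodaira vanishing gives $H^1(A,mM+jA)=0$ for all $j\ge0$.
Hence each map $H^2(T,mM+(j-1)A)\to H^2(T,mM+jA)$ is injective.
Serre vanishing now gives $H^2(T,mM)=0$.
Thus $h^0(mM)\ge\chi(mM)$, and Riemann--Roch finishes the proof.
\end{proof}

\begin{lemma}\label{lem:general}
There are finitely many $D$-trivial prime divisors $E_i$.
If $H$ is very ample and $A\in|2H|$ is very general, then the matrix $(E_i\cdot E_j\cdot A)$ is negative definite, and the curves $E_i\cap A$ are the only irreducible curves of $D$-degree zero on $A$.
\end{lemma}

\begin{proof}
Given finitely many $D$-trivial prime divisors, their traces on a general $A$ are distinct irreducible curves orthogonal to the nef and big class $D|_A$.
Their intersection matrix is therefore negative definite.
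So the divisors are independent in $\N^1(T)$, which bounds their number.

The integral curves of $D$-degree zero on $T$ form countably many irreducible families in the Hilbert scheme.
Containing a given curve imposes at least three conditions on $|2H|$.
So a very general $A$ contains no member of a family of dimension at most two.

Let $\Gamma$ belong to a family of dimension at least three, and let $p\in\Gamma$.
The universal curve has dimension at least four, so $\Gamma$ moves in a one-parameter family of curves through $p$.
Compactify and resolve this family.
We get a fibred surface with fibre $\Phi$ and a horizontal curve $\Gamma_0$ contracted to $p$.
The pullback of $D$ is nef and orthogonal to $\Gamma_0+m\Phi$, which has positive square for large $m$.
By the Hodge index theorem this pullback is numerically trivial.
So $\Gamma$ lies on a $D$-trivial divisor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
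Take $A$ as in Lemma~\ref{lem:general}.
Let $v^\flat\in v+\cE$ be the unique class with $v^\flat\cdot E_i\cdot A=0$ for all $i$.
It depends linearly on $v$.
Choose $Z=\sum c_iE_i$ with $c_i>0$ and $Z\cdot E_i\cdot A<0$ for all $i$.
Fix $\varepsilon\ge0$ and set
\[
M_a\coloneqq v^\flat-\varepsilon Z+aD.
\]

We claim that $M_a|_A$ is nef for large $a$.
Write $D|_A$ as an ample class plus an effective divisor $N$.
For large $a$, the class $M_a$ is positive on all curves of $A$ outside $N$, and on the components of $N$ of positive $D$-degree.
The remaining curves are among the $E_i\cap A$, where it is nonnegative by construction.

Since $M_a\cdot D^2=0$, the class $M_a$ is not big.
Lemma~\ref{lem:volume} and the hypothesis on $V$ give
\begin{equation}\label{eq:cube}
0\ge M_a^3=(v^\flat-\varepsilon Z)^3.
\end{equation}
Taking $\varepsilon=0$ for both $v$ and $-v$, we obtain $(v^\flat)^3=0$.
Dividing \eqref{eq:cube} by $\varepsilon$ and letting $\varepsilon\to0$, we then obtain $(v^\flat)^2\cdot Z\ge0$.
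On the other hand, the Hodge index theorem on a resolution of $E_i$ gives $(v^\flat)^2\cdot E_i\le0$, with equality only if $v^\flat|_{E_i}\equiv0$.
So $v^\flat$ is numerically trivial on every $E_i$.
The last assertion follows from this and the polarization of the identity $(v^\flat)^3=0$.
\end{proof}

\subsection{Descent to a smaller base}

For the rest of this section, $\pi$ is a standard fibration with $S$ rational.

\begin{proposition}\label{prop:descent}
Let $E\subset S$ be a non-null curve with $E^2<0$, and put $G_j\coloneqq f^j(G_E)$.
Suppose that there are a nonzero movable class $\beta$ on $B$ and nef classes $a_m,b_m$ on $X$ with $(a_m\cdot b_m)_S=1$ and
\begin{equation}\label{eq:degreezero}
\lim_{m\to\infty}\pi_*(G_j\cdot a_m\cdot b_m)\cdot\beta=0\quad\text{for all }j\in\bZ.
\end{equation}
Then there are equivariant dominant rational maps of systems $(X,f)\dto(X_1,f_1)\dto(B_1,g_1)$ such that $X\dto X_1$ is generically finite on the general fibre of $\pi$, and
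\[
\dim X_1-2=\dim B_1<\dim B,\qquad \lambda_1(f_1)=\lambda>\lambda_1(g_1).
\]
If $\beta$ is a complete intersection of ample classes, then $B_1$ is a point.
\end{proposition}

\begin{proof}
The operator $f^*$ on $\Pic(X)$ satisfies a nonzero integer polynomial, since it does so on the N\'eron--Severi group and on the abelian variety $\Pic^0(X)$.
The $G_j$ are distinct, so some nonzero combination of them is principal.
Let $L\subseteq\Qbar(X)$ be generated by all functions whose divisor is supported on the $G_j$.
Then $f^*L=L$, and $KL$ is transcendental over $K$.
If the transcendence degree were one, $S$ would have an invariant pencil, contrary to \eqref{eq:nofixed}.
So it is two.

Finitely many of these functions generate $L$.
They define a map $\varphi\colon X\dto\bP^N$ by a subsystem of $|Q|$, where $Q$ is an effective combination of the $G_j$.
Let $K_1\subseteq K$ be the smallest field of definition over $\Qbar$ of the surface $\varphi(S)$.
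It is the function field of the image of the map $c$ on $B$ given by the Chow coordinates of $\varphi(X_b)$.
It is also the smallest intermediate field over which $K$ and $K_1L$ are linearly disjoint, so $g^*K_1=K_1$.
Let $B_1$ and $X_1$ be the models of $K_1$ and $K_1L$ given by Lemma~\ref{lem:regular}.
In view of Proposition~\ref{prop:known}(1), it remains to bound $\dim B_1$.

Resolve $\varphi$ on a model $\widetilde\pi\colon\widetilde X\to B$.
Put $\widetilde Q\coloneqq\varphi^*\cO(1)$, $e\coloneqq(\widetilde Q^2)_S$ and $\Lambda\coloneqq\widetilde\pi_*(\widetilde Q^3)$, where $e$ is computed on the generic fibre of $\widetilde\pi$.
Let $C\to B$ be a curve through a general point.
Since $Q-\widetilde Q$ is effective, (P2) gives
\[
\widetilde Q^3\le 3e\,(\widetilde Q\cdot a_m\cdot b_m)\le3e\,(Q\cdot a_m\cdot b_m)\quad\text{on }\widetilde X_C.
\]
By Lemma~\ref{lem:test}, the class $3e\,\pi_*(Q\cdot a_m\cdot b_m)-\Lambda$ is pseudoeffective.
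Now \eqref{eq:degreezero} yields $\Lambda\cdot\beta\le0$.

Let $\Pi\subset\bP^N$ be a general linear subspace of codimension three.
Then $\Lambda$ is represented by the effective divisor $\widetilde\pi_*[\varphi^{-1}\Pi]$.
Evaluating the Chow form at $\Pi$ gives a member $\Theta$ of the mobile linear system defining $c$.
As $\Pi$ is general, every component of $\Theta$ meets the open set where $c(b)$ is the Chow point of $\varphi(\widetilde X_b)$.
So $\varphi(\widetilde X_b)$ meets $\Pi$ for a general point $b$ of that component, and the component occurs in $\widetilde\pi_*[\varphi^{-1}\Pi]$.
It follows that $\Theta\cdot\beta=0$.
Thus $\Theta$ is not big, and $c$ is not generically finite.
If $\beta$ is a complete intersection of ample classes, then $\Theta=0$ and $c$ is constant.
\end{proof}

\subsection{Bases of positive entropy}

\begin{proposition}\label{prop:positive}
If $\lambda_1(g)>1$, then the hypothesis of Proposition~\ref{prop:descent} holds for every non-null curve $E$ with $E^2<0$.
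\end{proposition}

\begin{proof}
Put $\mu\coloneqq\lambda_1(g)$, so that $1<\mu<\lambda$.
By \cite{Bir67} there is a nonzero movable class $\beta$ with $g_*\beta=\mu\beta$.
The trilinear form
\[
\langle a,b,c\rangle\coloneqq\pi_*(a\cdot b\cdot c)\cdot\beta
\]
is multiplied by $\mu$ under $f^*$.
Every $g$-periodic divisor is orthogonal to $\beta$, so the components of $\Xi$ lie in the kernel of this form.
By \eqref{eq:kernel}, there is a nonzero linear form $\delta$ on $\ker r$ such that $\langle v,b,c\rangle=\delta(v)(b\cdot c)_S$ for $v\in\ker r$.

The trilinear form descends to $\N^1(X)/\ker\delta$.
This space is an extension of $\N^1(S)$ by a line on which $f^*$ acts by $\mu$.
All eigenvalues on $\N^1(S)$ have modulus in $\lambda^{\bZ}$, whereas $\mu\notin\lambda^\bZ$.
Therefore the extension splits equivariantly, and the trilinear form vanishes on the lifted copy of $\N^1(S)$.
Let $\gamma$ be the extension of $\delta$ that vanishes on this copy.
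Then $\gamma\circ f^*=\mu\gamma$ and
\begin{equation}\label{eq:trilinear}
\langle a,b,c\rangle=\gamma(a)(b\cdot c)_S+\gamma(b)(a\cdot c)_S+\gamma(c)(a\cdot b)_S.
\end{equation}

Let $H$ be ample and $H_m\coloneqq(f^m)^*H$.
Then $(H_m\cdot H_{-m})_S$ is comparable to $\lambda^{2m}$, and \eqref{eq:trilinear} gives, for every class $G$,
\[
\frac{\langle G,H_m,H_{-m}\rangle}{(H_m\cdot H_{-m})_S}=\gamma(G)+O\bigl((\mu/\lambda)^m\bigr).
\]
In particular $\gamma(G_E)\ge0$, and it suffices to prove that $\gamma(G_E)\le0$.

Choose $w\in\N^1(X)$ with $\gamma(w)=0$, $r(w)\cdot E=0$ and $(w^2)_S>0$.
On a fibred surface, a class of degree zero on the fibres has nonpositive square.
Applying Lemma~\ref{lem:test} to $G_E\to B$ and $P=-w^2$, we get
\[
0\ge\langle w,w,G_E\rangle=\gamma(G_E)(w^2)_S.\qedhere
\]
\end{proof}

\subsection{Bases of zero entropy}\label{sub:zero}

Suppose now that $\lambda_1(g)=1$.
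Eigenvalues alone no longer force the cubic form to vanish, and Theorem~\ref{thm:cubic} takes their place.

By Kronecker's theorem and \eqref{eq:kernel}, the eigenvalues on $\N^1(B)$ and on $\ker r$ are roots of unity.
By \cite{Bir67}, the classes $\theta_\pm$ lift to nef eigenclasses $D_\pm$ on $X$.
We have
\[
\N^1(X)=\bR D_+\oplus\bR D_-\oplus N_0,
\]
where $N_0$ is invariant and has only eigenvalues of modulus one.
The map $(a,b,c)\mapsto\pi_*(a\cdot b\cdot c)$ is equivariant.
Comparing moduli of eigenvalues, we get
\begin{equation}\label{eq:weights}
\pi_*(D_\pm^2\cdot a)=0,\qquad \pi_*(D_\pm\cdot w\cdot w')=0\qquad(a\in\N^1(X),\ w,w'\in N_0).
\end{equation}

Extend scalars to $\bC$.
Let $C\subseteq B$ be a very general complete intersection curve of very ample divisors, with $C=B$ if $\dim B=1$.
By Bertini's theorem, $T\coloneqq\pi^{-1}(C)$ is a smooth threefold, $\Xi|_T$ has simple normal crossings, and each $G_E|_T$ is a prime divisor.
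A very general fibre $F$ of $T\to C$ is a base change of $S$.
We keep the same names for restrictions to $T$, and put
\[
D\coloneqq D_++D_-,\qquad\gamma(a)\coloneqq D_+\cdot D_-\cdot a\quad(a\in\N^1(T)).
\]
Then $\gamma(F)=1$, and $\gamma$ is nonnegative on pseudoeffective classes.
Let $V$ be the kernel of $\gamma$ on the image of $\N^1(X)$ in $\N^1(T)$.
This image is $V\oplus\bR F$.
By \eqref{eq:weights}, we have $D\in V$, and $(T,D,V)$ satisfies the hypotheses of Theorem~\ref{thm:cubic}.

\begin{lemma}\label{lem:flat}
If $E$ is null, then $G_E$ is $D$-trivial.
Moreover, $v^\flat|_F=(v|_F)^\circ$ for all $v\in V$.
\end{lemma}

\begin{proof}
On the surface $G_E$, the nef class $D$ has degree zero on the fibres.
Hence $2\gamma(G_E)=D^2\cdot G_E=0$, so $G_E\in V$.
Then $D\cdot G_E$ is orthogonal to $V$ and to $F$, hence to an ample class.
Thus $D|_{G_E}\equiv0$.
It follows that $v^\flat|_F$ is orthogonal to all null curves.
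It differs from $v|_F$ by the trace of $D$-trivial divisors, which is a combination of null curves.
\end{proof}

\begin{proposition}\label{prop:zero}
If $S$ is not of Calabi--Yau type, then the conclusion of Proposition~\ref{prop:descent} holds with $B_1$ a point.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:surface}(2), there is a curve $E$ with $(E^\circ)^2<0$.
It is not null, and $E^2<0$.
Choose $u\in\N^1(S)$ with $u=u^\circ$, $u\cdot E=0$ and $u^2>0$, and lift it to $v\in V$.
Then $v^\flat|_F=u$.
Since $G_E-\gamma(G_E)F\in V$, Theorem~\ref{thm:cubic} gives
\[
(v^\flat)^2\cdot G_E=\gamma(G_E)\,u^2.
\]
The left side is nonpositive, because $v^\flat$ has degree zero on the fibres of $G_E\to C$.
So $\gamma(G_E)=0$.
The same argument applies to each $f^j(E)$.
Now use Proposition~\ref{prop:descent} with $\beta=[C]$, $a_m=D_+$ and $b_m=D_-$.
\end{proof}

\section{Arithmetic degrees for fibres of Calabi--Yau type}\label{sec:CY}

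Until \S\ref{sub:proofs}, $\pi$ is a standard fibration and $f$ has a Zariski dense orbit.
Fix a point $b\in B(\bC)$ that is generic over $\Qbar$.
All the points $g^m(b)$ are generic, and they are Zariski dense in $B_\bC$.
Indeed, in any given degree, the absence of a hypersurface section through the orbit of a point is an open condition on that point, defined over $\Qbar$.

\begin{lemma}\label{lem:isotrivial}
Let $S'$ be a smooth projective model of $S$ on which $f$ acts by a semilinear automorphism.
Suppose that $S'\cong S_0\otimes\Kbar$, where $S_0$ is defined over $\Qbar$ and $\Aut^0(S_0)$ is trivial.
Then KSC holds for $f$.
\end{lemma}

\begin{proof}
The automorphism group scheme of $S_0$ is \'etale, so all its $\Kbar$-points are defined over $\Qbar$.
Hence $f$ acts on $S_0\otimes\Kbar$ through an automorphism $f_0$ of the first factor and $g^*$ on the second, and $\lambda_1(f_0)=\lambda$.
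The compositum of $\Qbar(X)$ and $\Qbar(S_0)$ in $\Kbar(S)$ is finite over $\Qbar(X)$ and stable under $f^*$.
We conclude by Proposition~\ref{prop:known}(2) and (3).
\end{proof}

\subsection{Fibres of Kodaira dimension zero}

\begin{proposition}\label{prop:kod0}
If $S$ is not rational, then KSC holds for $f$.
\end{proposition}

\begin{proof}
Spread out the minimal model $S'$ of $S$, with a polarization, over an open subset of $B$.
The surfaces $S'_{g^m(b)}$ are all isomorphic.
A complex K3, Enriques or abelian surface has finitely many ample classes of given square up to automorphisms; see \cite{NN81}, \cite[Proposition~2.6]{Ste85}, and the cone theorem \cite[Theorem~2.1]{Kaw97}, which covers all three cases.
So the numerically polarized fibres over the dense orbit of $b$ fall into finitely many isomorphism classes.
Each class is constructible in $B_\bC$, so one of them contains a dense open set.
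Therefore $S'\cong S_0\otimes\Kbar$ with $S_0$ defined over $\Qbar$.
If $S_0$ is a K3 or Enriques surface, Lemma~\ref{lem:isotrivial} applies.

Let $S_0$ be abelian.
The minimal model of the generic fibre is a torsor under an abelian surface $\mathcal A$ over $K$.
The Galois action on $\operatorname{Hom}_{\Kbar}(\mathcal A,S_0)$ cuts out a finite extension of $K$, which is stable under $g^*$.
After this base change, $\mathcal A\cong S_0\otimes K$.
The torsor has finite order, so it has a finite morphism to $\mathcal A$.
We obtain a rational map $X\dto S_0$ that is generically finite on the general fibre of $\pi$.

The Albanese map of $X$ therefore has the same property.
By Proposition~\ref{prop:known}(1), $f$ has first dynamical degree $\lambda$ on the Albanese image $Y$.
The quotient of $Y$ by its stabilizer is of general type \cite[Theorem~10.9]{Uen75} and has a dense orbit, so it is a point.
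Thus $Y=\Alb(X)$, and Proposition~\ref{prop:known}(2) and (3) apply.
\end{proof}

\subsection{Anticanonical fibres}

\begin{proposition}\label{prop:anti}
Suppose that $\lambda_1(g)=1$, that $S$ is rational, and that $K_S\sim-Z$ for an integral divisor $Z$ supported on null curves.
Then KSC holds for $f$.
\end{proposition}

\begin{proof}
Put $Z_0\coloneqq\sigma_*Z$.
Since $-Z_0\sim K_{\Smin}$ is nonnegative on null curves, $Z_0$ is effective.
Its support is negative definite, so it is the only anticanonical divisor of $\Smin$, and $f$ preserves it.
It need not be reduced.

\smallskip
\emph{Case 1: every line bundle with class in $W$ is torsion on $Z_0$.}
After iterating, $f^*$ is the identity on $W^\perp$.
Choose line bundles $L_i$, defined over $K$, whose classes form a basis of $\N^1(\Smin)$, and such that each one either lies in $W^\perp$ or is trivial on $Z_0$.
Since $W^\perp$ contains the null curves, we may take $L_1$ ample on $Z_0$.
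Spread out $(\Smin,Z_0,L_i)$ over an open subset of $B$.

The schemes $Z_0$, together with the line bundles $L_i|_{Z_0}$, are isomorphic over all points $g^m(b)$.
Such isomorphisms are parametrized by a scheme of finite type, because they preserve a polarization.
This scheme dominates $B_\bC$.
By generic smoothness, the family $(Z_0,L_i|_{Z_0})$ is \'etale locally trivial near a general point.

Let $Y$ be the fibre of $\Smin$ at such a point, and consider its first order deformation along a tangent vector of $B$.
It contains the trivial deformation of $Z_0$.
Since $Y$ is smooth, we can choose local trivializations compatible with that of $Z_0$.
They differ by a cocycle $(\xi_{jk})$ with values in $T_Y(-Z_0)$, whose class $\xi$ lifts the Kodaira--Spencer class.

Write the transition functions of the deformed $L_i$ as $a_{jk}(1+\epsilon c_{jk})$.
The deformation of $L_i|_{Z_0}$ is trivial, so we may arrange that the $c_{jk}$ are sections of $\cO_Y(-Z_0)$.
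The cocycle condition says that $\xi_{jk}(\log a_{kl})$ is, up to sign, the coboundary of $(c_{jk})$.
Hence
\[
\xi\cup c_1(L_i)=0\quad\text{in }H^2(Y,\cO_Y(-Z_0)).
\]
Now $\cO_Y(-Z_0)\cong\Omega^2_Y$ and $T_Y(-Z_0)\cong\Omega^1_Y$.
Under these isomorphisms the pairing is the nondegenerate intersection form on $H^1(Y,\Omega^1_Y)$, which the $c_1(L_i)$ span.
So $\xi=0$.
The Kodaira--Spencer map thus vanishes generically, and the family is generically isotrivial.
Lemmas~\ref{lem:surface}(3) and \ref{lem:isotrivial} finish this case.

\smallskip
\emph{Case 2: some line bundle $M$ with class in $W$ is not torsion on $Z_0$.}
We use the notation of \S\ref{sub:zero}.
After passing to a multiple, $M$ extends to a line bundle on $X$ with class in $\ker P_\lambda(f^*)$.
By Galois conjugation, $M$ has degree zero on every curve of $D$-degree zero.
Let $\Sigma\coloneqq C\setminus U$, and define on $T$
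\[
K^{\log}\coloneqq K_T+\Xi-\pi^*(K_C+\Sigma),\qquad k\coloneqq\gamma(K^{\log}).
\]
By adjunction, $K^{\log}-kF\in V$.

\emph{Step 1: a canonical bundle formula.}
Put $v\coloneqq(K^{\log}-kF)^\flat$.
By Lemma~\ref{lem:flat}, $v|_F=K_S^\circ=0$.
So $v=K^{\log}+Z'-kF$, where $Z'$ is a combination of $D$-trivial divisors with $Z'|_F=Z$.
Let $A\subset T$ be a general very ample surface whose class lies in $V\oplus\bR F$.
Theorem~\ref{thm:cubic} and $v|_F=0$ give $v^2\cdot A=v\cdot D\cdot A=0$.
Hence $v|_A\equiv0$ by the Hodge index theorem.

Choose the canonical divisor so that $K^{\log}|_F=-Z$.
Then $K^{\log}+Z'$ is vertical, and it has square zero on $A$.
By Zariski's lemma,
\begin{equation}\label{eq:cbf}
K^{\log}+Z'=\pi^*\mathfrak d,\qquad\deg\mathfrak d=k,
\end{equation}
for an $\bR$-divisor $\mathfrak d$ on $C$.
Every fibre has a component that is not $D$-trivial.
Comparing coefficients along it, we see that the corresponding coefficient of $\mathfrak d$ is rational, with denominator dividing the multiplicity of that component.

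Take a semistable reduction $\pi'\colon T'\to C'$ \cite{KKMS73}, with its generically finite morphism $\rho\colon T'\to T$ and the same general fibre $F$.
The ramification indices of $C'\to C$ are divisible by the multiplicities of the fibres.
So the pullback $\mathfrak d'$ of $\mathfrak d$ is integral.
Adding smooth fibres to $\Xi$ and their images to $\Sigma$ does not change $K^{\log}$.
The logarithmic ramification formula therefore gives
\begin{equation}\label{eq:ram}
K_{T'/C'}\sim\rho^*K^{\log}+R,\qquad R\text{ effective and $\rho$-exceptional}.
\end{equation}

\emph{Step 2: $k\le0$.}
Let $\Delta$ be the pullback to $T'$ of a large multiple of the sum of all $D$-trivial divisors of $T$.
We may assume that $\Delta\ge\rho^*Z'$ and that $\Delta_F\coloneqq\Delta|_F\ge\sigma^*Z_0$.
The divisor $\Delta_F-Z\sim K_F+\Delta_F$ is effective with negative definite support.
So
\[
\mathcal N\coloneqq\pi'_*\cO(K_{T'/C'}+\Delta)
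\]
is a line bundle.
By \eqref{eq:cbf} and \eqref{eq:ram}, it contains $\cO(\mathfrak d')$.

The pullback of $M$ is numerically trivial on the projective scheme $\Delta$, so a multiple of it lies in $\Pic^0(\Delta)$ \cite[Theorem~9.6.3]{Kle05}.
It is not torsion on $\Delta_F$, because $\sigma_*\cO_{\sigma^*Z_0}=\cO_{Z_0}$.
Hence $\Pic^0(\Delta)\to\Pic^0(\Delta_F)$ is nontrivial, and so is its differential $H^1(\cO_\Delta)\to H^1(\cO_{\Delta_F})$.
As $H^1(\cO_F)=0$, the connecting map $H^1(\cO_{\Delta_F})\to H^2(F,-\Delta_F)$ is injective.
It follows that the restriction
\[
H^2(T',-\Delta)\to H^2(F,-\Delta_F)
\]
is nonzero.
Take a class with nonzero image.
Cup product with it, followed by the trace $R^2\pi'_*\cO(K_{T'/C'})\to\cO_{C'}$, is a homomorphism $\mathcal N\to\cO_{C'}$.
It is nonzero by Serre duality on $F$.
Thus $\deg\mathfrak d'\le\deg\mathcal N\le0$, and $k\le0$.

\emph{Step 3: a divisor of degree zero.}
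Take $a,b$ as in Lemma~\ref{lem:surface}(1), and let $E\subset S$ be the strict transform of the curve found there.
By (P3), $K_{T'/C'}+\rho^*(aD_++bD_-)$ is pseudoeffective.
By \eqref{eq:ram}, so is
\[
P\coloneqq K^{\log}+aD_++bD_-.
\]
Let $H$ be ample, and write $P+\varepsilon H$ as an effective $\bR$-divisor.
Restrict it to a very general fibre and push it forward by $\sigma$.
For small $\varepsilon>0$, its degree on $\sigma(E)$ is bounded above by a negative constant.
So the divisor contains $G_E$ with coefficient at least some $c>0$ independent of $\varepsilon$.
Hence
\[
0\le c\,\gamma(G_E)\le k+\varepsilon\gamma(H).
\]
By Step~2, $\gamma(G_E)=0$.
Replacing $(a,b)$ by $(\lambda^{-j}a,\lambda^{j}b)$ gives the same for $f^j(E)$.
By Proposition~\ref{prop:descent} with $\beta=[C]$, the system $(X,f)$ has a surface quotient with first dynamical degree $\lambda$.
We conclude by Proposition~\ref{prop:known}.
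\end{proof}

It remains to remove the integrality of $Z$.
An equivariant index one cover need not exist over $B$ itself, so we first enlarge the base.

\begin{proposition}\label{prop:CY}
Suppose that $\lambda_1(g)=1$ and that $S$ is rational and of Calabi--Yau type.
Then KSC holds for $f$.
\end{proposition}

\begin{proof}
Let $x$ have dense orbit; then $\pi(x)\in U$.
Write $nK_S\sim-Z$ with $n\ge1$ and $Z$ an integral divisor supported on null curves.
The closure $\overline Z\subset X$ is invariant.
So the reflexive hull $\cL$ of $\pi_*\cO(nK_{X/B}+\overline Z)$ is a $g$-linearized line bundle.
Thus $g$ lifts to the $\bP^1$-bundle compactifying the total space of $\cL$, still with zero entropy.

Choose a nonzero point $y$ of this total space over $\pi(x)$, and let $B_1$ be the closure of its orbit.
Let $X_1\subseteq X\times_BB_1$ be the closure of the orbit of $(x,y)$.
After iterating, both are irreducible.
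Denote the induced automorphisms by $g_1$ and $f_1$.
Then $\lambda_1(g_1)=1$, and $X_1$ dominates both $X$ and $B_1$.

The generic fibre of $X_1\to B_1$ has dimension at least one, since $\dim B_1\le\dim B+1$.
If it were a curve, it would be periodic and hence a union of null curves, so $X_1$ would not dominate $X$.
It is therefore the whole base change of the generic fibre of $\pi$, and $\lambda_1(f_1)=\lambda$.
Using a product height on $X\times B_1$, we have
\[
\alpha_{f_1}(x,y)=\max\{\alpha_f(x),\alpha_{g_1}(y)\}=\alpha_f(x).
\]
So it suffices to prove KSC for $f_1$.

The tautological section of $\cL$ gives a nonzero $f_1$-invariant relative $n$-canonical form $\omega$ on $X_1\to B_1$.
Write $\omega=h\,\omega_0^{\otimes n}$ with $\omega_0$ a rational relative $2$-form.
An iterate of $f_1$ extends to $\Qbar(X_1)(h^{1/n})$, fixing $h^{1/n}\omega_0$.
On the generic fibre this cover is \'etale away from the null curves, and there $h^{1/n}\omega_0$ has neither zeros nor poles.
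Apply Lemma~\ref{lem:standard} to the cover.
We get a standard fibration over a base of zero entropy whose generic fibre has a canonical divisor supported on periodic curves.
KSC holds for it by Proposition~\ref{prop:kod0} or Proposition~\ref{prop:anti}.
By Proposition~\ref{prop:known}(2), it holds for $f_1$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:A} and \ref{thm:B} and Corollaries~\ref{cor:threefolds} and \ref{cor:towers}}\label{sub:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We use induction on $\dim B$.
If $\dim B=0$, apply Proposition~\ref{prop:known}(3).
Otherwise, by Lemma~\ref{lem:standard} and Proposition~\ref{prop:known}(2), we may assume that $\pi$ is a standard fibration and that $f$ has a dense orbit.
If $S$ is not rational, apply Proposition~\ref{prop:kod0}.

Let $S$ be rational.
If $\lambda_1(g)>1$, then Lemma~\ref{lem:surface}(1) and Propositions~\ref{prop:positive} and \ref{prop:descent} give a quotient $(X_1,f_1)$ with $\lambda_1(f_1)=\lambda_1(f)$, which satisfies the hypotheses over a smaller base.
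We conclude by induction and Proposition~\ref{prop:known}(2).
If $\lambda_1(g)=1$, then either Proposition~\ref{prop:CY} applies, or Proposition~\ref{prop:zero} gives a surface quotient with the same first dynamical degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We may assume that $\dim B\ge1$.
The operations of Lemma~\ref{lem:standard} do not change the geometric generic fibre here.
So the theorem is Proposition~\ref{prop:zero}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:threefolds} and \ref{cor:towers}]
In Corollary~\ref{cor:towers}(1), we may assume by Lemma~\ref{lem:regular} that $f$ induces an automorphism of each $X_i$; for $X_s$ this is automatic.
KSC holds on $X_s$ by Proposition~\ref{prop:known}(3).
It passes from $X_{i+1}$ to $X_i$ by Proposition~\ref{prop:known}(2) if the first dynamical degrees agree, and by Theorem~\ref{thm:A} otherwise.
Corollary~\ref{cor:threefolds} and Corollary~\ref{cor:towers}(2) are special cases, after passing to an iterate.
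In (3), if there is a dense orbit, then the Albanese map is surjective, as in the proof of Proposition~\ref{prop:kod0}.
Its relative dimension is at most two, so (1) applies.
\end{proof}

\end{document}
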